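\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{iithm}{Theorem}[ithm]
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{idefn}{Definition}[section]
\newtheorem{defn}[equation]{Definition}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mk}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\are}{\operatorname{area}}
\newcommand{\Hom}{\operatorname{Hom}}
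\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\na}{\mathrm{na}}
\begin{document}

\title[The Dehn function dichotomy for Lie groups]{A short proof of the Dehn function dichotomy for Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier and Tessera proved that a real triangulable Lie group, or a standard solvable group over local fields, has a polynomially bounded Dehn function unless it carries one of two explicit obstructions. In the presence of an obstruction, the Dehn function is exponential or the group is not compactly presented. We give a short self-contained proof of the whole statement, including the cubic bound for standard solvable groups. Its main new step is a brief inductive proof of Abels' theorem that the amalgam of the tame subgroups is nilpotent.
\end{abstract}

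\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dehn function of Lie groups}

Let $G$ be a locally compact group with a compact generating subset $S$, and let $F_S$ be the free group on the set $S$. A {\bf relation} is a word $w\in F_S$ that represents $1$ in $G$. For an integer $m$, let $\are_m(w)\in\N\cup\{\infty\}$ be the least number of conjugates of relations of length $\le m$ whose product is $w$. The group $G$ is {\bf compactly presented} if, for some $m$, every relation has finite area. Its {\bf Dehn function} $\delta_G(n)$ is then the supremum of $\are_m(w)$ over relations of length $\le n$. Write $f\preccurlyeq g$ if $f(n)\le Cg(Cn)+Cn+C$ for some $C$. Up to the associated equivalence, $\delta_G$ depends neither on $S$ nor on the large integer $m$, and it is a quasi-isometry invariant (see \cite{Bri,CH}).

The Dehn function is exponential for the three-dimensional group SOL, by an argument of Thurston \cite{ECHLPT}, and quadratic for its higher rank analogues \cite{Gro,Dru,LP,CT10}. On the $p$-adic side, Abels \cite{Ab} determined which solvable algebraic groups are compactly presented. Cornulier and Tessera \cite{CT} joined these two lines of work. They showed that a connected Lie group has either an exponential or a polynomially bounded Dehn function, and that the Lie algebra decides which. Later work such as \cite{GP,Ve} builds on their theorem.

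Their proof takes up most of a 140-page article and relies on a long computation from Abels' book. We know of no other proof, and the purpose of this paper is to give a short one. Apart from textbook Lie theory, it needs only the classical facts recalled in Section~\ref{s_prel}. No result of \cite{Ab} or \cite{CT} is assumed.

\subsection{Main result}

We use the terminology of \cite{CT}. Local fields are of characteristic zero, and include $\R$ and $\mathbf{C}$.

\begin{idefn}\label{d_groups}
A {\bf real triangulable group} is a Lie group isomorphic to a closed connected group of real triangular matrices. We write $U$ for the intersection of its lower central series.

A {\bf standard solvable group} is a locally compact group $U\rtimes A$ with the following properties.
\begin{itemize}
\item $A$ is abelian and compactly generated.
\item $U$ is a finite product of $A$-invariant factors $U_{(i)}$. Each is the group of points of a unipotent algebraic group over a local field $\K_i$, and $A$ acts $\K_i$-linearly on its Lie algebra $\uu_{(i)}$.
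\item $U/[U,U]$ has no nonzero quotient on which all eigenvalues of $A$ have modulus one.
\end{itemize}
\end{idefn}

In both cases $\uu$ is the Lie algebra of $U$; in the first case it counts as a single factor, over $\R$. We write $\uu_\na$ for the product of the non-Archimedean factors. The second homology $H_2(\uu)$ is the sum of the $H_2(\uu_{(i)})$, each computed over $\K_i$. We write $H_2(\uu)_0$ for the part on which $G$ acts with eigenvalues of modulus one.

\begin{idefn}\label{d_obs}
A {\bf group of SOL type} is a group $(\LL_1\times\LL_2)\rtimes\Theta$, where $\LL_1,\LL_2$ are local fields and $\Theta$ is a closed subgroup of $\LL_1^*\times\LL_2^*$ in which some $(t_1,t_2)$ with $|t_1|>1>|t_2|$ generates a cocompact subgroup.

The group $G$ has the {\bf SOL obstruction} if there is a continuous homomorphism with dense image from $G$ to a group of SOL type. It has the {\bf 2-homological obstruction} if $H_2(\uu)_0\neq0$. The {\bf non-Archimedean} versions of these obstructions ask, respectively, that $\LL_1$ and $\LL_2$ be both non-Archimedean, and that $H_2(\uu_\na)_0\ne0$.
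\end{idefn}

\begin{ithm}[Cornulier--Tessera {\cite[Theorem E]{CT}}]\label{main}
Suppose that $G$ is real triangulable or standard solvable.
\begin{enumerate}
\item If $G$ has a non-Archimedean obstruction, it is not compactly presented.
\item If $G$ has an obstruction but no non-Archimedean one, it is compactly presented and $\delta_G$ is exponential.
\item If $G$ has no obstruction, it is compactly presented and $\delta_G$ is polynomially bounded. If moreover $G$ is standard solvable, then $\delta_G\preccurlyeq n^3$.
\end{enumerate}
\end{ithm}

Every connected Lie group is quasi-isometric to a real triangulable group \cite{Co08}, so the dichotomy for connected Lie groups follows. Theorem~\ref{main} is the conjunction of two lower bounds and two upper bounds, in which $G$ is as in the theorem. An upper bound on $\delta_G$ always includes compact presentability, while a lower bound allows it to fail.

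\begin{iithm}\label{t_sol}
The SOL obstruction implies $\delta_G\succcurlyeq e^n$. Its non-Archimedean version implies that $G$ is not compactly presented.
\end{iithm}

\begin{iithm}\label{t_hom}
The same two assertions hold for the 2-homological obstruction.
\end{iithm}

\begin{iithm}\label{t_exp}
If $G$ has no non-Archimedean obstruction, then $\delta_G\preccurlyeq e^n$.
\end{iithm}

\begin{iithm}\label{t_pol}
If $G$ has no obstruction, then $\delta_G$ is polynomially bounded, and is $\preccurlyeq n^3$ when $G$ is standard solvable.
\end{iithm}

\subsection{Description of the strategy}

The hard part is Theorem~\ref{t_pol}. We keep the plan of \cite{CT}, which itself builds on \cite{Ab} and \cite{Gro}. By Gromov's trick, it is enough to fill triangles whose sides are standard words. Such a triangle involves boundedly many elements of {\em tame} subgroups, the subgroups of $U$ contracted by an element of $G$. The amalgam of the tame subgroups is a central extension of $U$, and when $H_2(\uu)_0=0$ its kernel is generated by {\em welding relations}. Applying this over a ring of sequences of exponential growth gives uniform estimates.

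All these ideas are due to those authors. So are the Lie algebra computations of \S\S\ref{ss_lines}--\ref{ss_lie}, the blow-up and the use of hypercentral extensions in Section~\ref{s_hom}, and the discrete Stokes formula and iterated commutators in Section~\ref{s_sol}. The simplifications are as follows.

\smallskip
\noindent{\bf Nilpotency of the amalgam.} Abels' proof \cite[\S4.4]{Ab} is about eight pages long, and \cite{CT} only sketches the generalization it needs. We retain one observation from it: subgroups attached to a line of weights normalize those attached to half-spaces containing the line in their boundary. An induction and P.~Hall's nilpotency criterion replace the rest (Theorem~\ref{t_nilp}).

\smallskip
\noindent{\bf Areas.} We form the group of sequences of words modulo sequences of small area, and let the length of the relators grow along the sequence. Area estimates become identities in this group, and no presentation has to be written down. This replaces the algebraic families of relators and the explicit presentations of \cite[\S\S7, 10]{CT}.

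\smallskip
\noindent{\bf Welding relations.} As in \cite{CT}, their cubic area comes from expanding a scalar in base $2$ or $p$. Here the argument reduces to the single identity \eqref{e_move}.

\smallskip
\noindent{\bf Non-split groups.} A triangulable group is a quotient of $U\rtimes H$, where $H$ is a Cartan subgroup. This remark replaces both the reduction by logarithmically bilipschitz maps from \cite{Co11} and the inductive construction of hypercentral extensions in \cite[\S11]{CT}.

\smallskip
\noindent{\bf The SOL obstruction.} Two real-valued bump functions handle all local fields at once.

\smallskip
We do not reprove the quadratic bounds that \cite{CT} obtains under further hypotheses, and we do not optimize the degree for triangulable groups. Neither is part of Theorem~\ref{main}.

\subsection{Guidelines}

Sections~\ref{s_prel} and~\ref{s_grad} are preliminary. Section~\ref{s_am} is purely algebraic, and Section~\ref{s_up} derives the two upper bounds from it. Sections~\ref{s_hom} and~\ref{s_sol} prove the lower bounds and depend only on the preliminaries.

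\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\section{Preliminaries on areas and nilpotent groups}\label{s_prel}

\subsection{Areas and Gromov's trick}\label{ss_area}

We write $|\cdot|$ for word length, both in $F_S$ and in $G$. Distinct letters may have the same image in $G$; identifying them changes $\are_m(w)$ by at most $|w|$. The function $\are_m$ is subadditive, is invariant under conjugation and inversion, and does not increase with $m$. We say that $w=w'$ {\em at cost} $a$ if $\are_m(w^{-1}w')\le a$.

Van Kampen's lemma \cite[\S4]{Bri} shows that a relation $w$ with $\are_m(w)=a<\infty$ can be written
\begin{equation}\label{e_vk}
w=\prod_{j=1}^a g_jr_jg_j^{-1},\qquad r_j\text{ a relation},\quad |r_j|\le m,\quad |g_j|\le|w|+ma .
\end{equation}

\begin{lem}[Gromov's trick \cite{Gro,CT10}]\label{l_trick}
Let $\ell\ge2$. Let $\sigma:G\to F_S$ assign to each $g$ a word of length $O(1+|g|)$ representing it. Suppose that there is $m$ such that
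\[\are_m\big(\sigma(g)\sigma(g')\sigma(gg')^{-1}\big)\le m(1+|g|+|g'|)^\ell\qquad\text{for all }g,g'\in G.\]
Then $\delta_G\preccurlyeq n^\ell$.
\end{lem}

\begin{proof}
Write $\sigma(w)$ for $\sigma$ of the image of a word $w$. Let $a(n)$ be the supremum of $\are_m(w\sigma(w)^{-1})$ over words of length $\le n$. After enlarging $m$ we have $a(1)\le1$ and $\are_m(\sigma(1))\le1$. Cutting a word in two gives $a(2n)\le2a(n)+m(1+2n)^\ell$, so $a(n)=O(n^\ell)$. A relation of length $\le n$ has area at most $a(n)+1$.
\end{proof}

\subsection{Nilpotent groups}\label{ss_nilp}

We regard every nilpotent Lie $\Q$-algebra as a group by the Baker--Campbell--Hausdorff formula. In particular $U$ and $\uu$ are the same set. The following facts are classical; for (N1) and (N3) see \cite[Chapters 9--10]{Kh}.

\begin{enumerate}[({N}1)]
\item Lie algebra homomorphisms are the same as group homomorphisms. Ideals are the subalgebras that are normal subgroups, and the two notions of quotient agree. In class $c$, the $c$-fold group commutators equal the $c$-fold brackets.
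\item A union of $\Q$-lines generates the same subset as a group and as a Lie algebra. Indeed, let $\mk p$ be the subalgebra generated, of class $c$. The last nonzero term of its lower central series is additively generated by $c$-fold brackets of elements of the lines. By (N1) it lies in the subgroup generated, and we conclude by induction on $c$.
\item In a free $c$-nilpotent Lie $\Q$-algebra, a free generating set freely generates a free $c$-nilpotent group.
\item (P.~Hall \cite{Ha}) If $N$ is a normal subgroup of $E$, and both $N$ and $E/[N,N]$ are nilpotent, then $E$ is nilpotent.
\item In a finite-dimensional nilpotent Lie algebra over a local field, a product of $n$ elements of norm $\le r$ has norm bounded by a polynomial in $n$ and $r$. This is seen in a faithful unitriangular representation.
\item A simply connected nilpotent Lie group has a polynomially bounded Dehn function \cite[5.A]{Gro} (details are in \cite{Pa}). Indeed, interpolate a loop of length $n$ by one-parameter arcs, getting $\gamma:[0,n]\to N$. By (N5), and because the group law is polynomial, $(s,\tau)\mapsto\tau\gamma(s)$ is $n^{O(1)}$-Lipschitz on $[0,n]\times[0,1]$ for a left-invariant metric. A fine grid then cuts the loop into $n^{O(1)}$ loops of bounded length.
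\end{enumerate}

A compactly generated locally compact abelian group is isomorphic to $\R^a\times\Z^b\times(\text{compact})$, so its Dehn function is $\preccurlyeq n^2$.

\section{Gradings and tameness conditions}\label{s_grad}

\subsection{Weights}\label{ss_weights}

Let $\n=\bigoplus_\alpha\n_\alpha$ be a nilpotent Lie algebra graded in a real vector space $W$, with finitely many weights. The weights of $\n/[\n,\n]$ are called {\bf principal}. By nilpotency, the corresponding weight spaces generate $\n$. The {\bf support} of an element is the set of weights at which it has a nonzero component. Nonzero $\alpha,\beta\in W$ are {\bf quasi-opposite} if $\beta$ is a negative multiple of $\alpha$.

\begin{defn}
The algebra $\n$ is {\bf 2-tame} if $0$ is not a principal weight and no two principal weights are quasi-opposite. Its {\bf tame subalgebras} are the
\[\n^\xi=\bigoplus_{\xi(\alpha)>0}\n_\alpha,\]
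where $\xi$ ranges over linear forms on $W$. An element is {\bf tame} if it lies in one of them.
\end{defn}

We now attach to $G$ a subgroup $H$, and grade $\uu$ in the space $W=\Hom(H,\R)$ of continuous homomorphisms.

If $G=U\rtimes A$ is standard solvable, put $H=A$. Over a finite extension of $\K_i$, the space $\uu_{(i)}$ is a sum of common generalized eigenspaces of $H$, indexed by characters $\chi$. Grouping them according to $\log|\chi|\in W$ is Galois invariant, and defines a Lie algebra grading of $\uu_{(i)}$. The last condition of Definition~\ref{d_groups} says that $0$ is not a principal weight of $\uu$.

If $G$ is real triangulable, its exponential map is a diffeomorphism. Choose a Cartan subalgebra $\h$ of $\g$ and put $H=\exp\h$. Then $\g=\bigoplus_{\alpha\in W}\g_\alpha$, where $h\in H$ has the single eigenvalue $e^{\alpha(h)}$ on $\g_\alpha$, and $\g_0=\h$ \cite[VII, \S\S1--2]{Bou}. The subalgebra generated by the $\g_\alpha$ with $\alpha\ne0$ is normalized by $\h$, so it is an ideal with nilpotent quotient. Since $[\h,\g_\alpha]=\g_\alpha$ for $\alpha\neq0$, this ideal is $\uu$. Thus $\uu$ is graded and nilpotent, $0$ is not a principal weight, and
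\[G=UH,\qquad U\cap H=\exp\uu_0\subset[U,U].\]
In particular $G$ is a quotient of $U\rtimes H$.

In both cases $U$ acts trivially on $H_2(\uu)$, and $H_2(\uu)_0$ is the component of weight zero.

\begin{defn}
A {\bf split group} is a semidirect product $U\rtimes H$ that is either standard solvable, or real triangulable with $U$ and $H$ nilpotent and with $0$ not a principal weight of $\uu$. In the second case the grading is by generalized eigenspaces of $H$.
\end{defn}

\subsection{Length estimates}\label{ss_length}

Let $U\rtimes H$ be a split group. Give $\uu$ the supremum norm for homogeneous bases of its factors, and let $B\subset U$ be the closed unit ball. Let $T$ be a compact symmetric neighbourhood of $1$ generating $H$.

\begin{lem}\label{l_H}\leavevmode
\begin{enumerate}[(a)]
\item There are constants $C,\kappa$ such that, for all $h\in H$ and $x\in\uu_\alpha$,
\begin{equation}\label{e_growth}
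\|hxh^{-1}\|\le C(1+|h|)^\kappa e^{\alpha(h)}\|x\|.
\end{equation}
On a non-Archimedean factor one can take $\kappa=0$.
\item For each $\xi$ there is $t\in H$ such that $\alpha(t)>0$ for all weights $\alpha$ of $\uu^\xi$.
\item There is $d_0\ge1$, equal to $1$ if $H$ is abelian, with the following property. Any $h,h'\in H$ of length $\le n$ are joined by an edge path of length $O(n^{d_0})$ along which every weight $\alpha$ stays above $\min(\alpha(h),\alpha(h'))-O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) After a finite extension of scalars, $H$ acts on $\uu_{(i),\alpha}$ by triangular matrices whose diagonal entries have modulus $e^{\alpha(h)}$. An entry of a product $h$ of $n$ generators is a sum of $n^{O(1)}$ monomials. Each has boundedly many off-diagonal factors, so has modulus $O(e^{\alpha(h)})$. In the ultrametric case the number of monomials is irrelevant.

(b) The image of $H$ in the dual space $W^*$ is cocompact, so it meets every nonempty open convex cone.

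(c) If $H$ is abelian, the map $H\to W^*$ is a quasi-isometry, and we follow a straight segment of $W^*$. If $H$ is a simply connected nilpotent Lie group, we follow $s\mapsto h\exp(sX)$, $0\le s\le1$, where $X=\log(h^{-1}h')$. Weights are affine in $s$, and $\|X\|=n^{O(1)}$ by (N5).
\end{proof}

For each of the finitely many possible supports $\Sigma$ of tame elements, choose $t_\Sigma\in H$ on which all weights in $\Sigma$ are positive. Enlarge $T$ to contain these elements, and put $S=B\sqcup T$. The letter corresponding to $b\in B$ is written $\underline b$. For $h\in H$, let $\bar h$ be a shortest word in $T$ representing $h$. For a tame $u$ with support $\Sigma$, put $t=t_\Sigma$ and let $j\ge0$ be minimal such that $t^{-j'}ut^{j'}\in B$ for all $j'\ge j$. Define
\begin{equation}\label{e_bar}
\bar u=t^j\;\underline{t^{-j}ut^j}\;t^{-j}\in F_S .
\end{equation}
By \eqref{e_growth}, this word has length $O(\log(2+\|u\|))$.

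\begin{lem}\label{l_comb}
There are maps $f_1,\dots,f_r:U\to U$ of polynomial growth, each with values in a weight space of nonzero weight, such that $u=f_1(u)\cdots f_r(u)$ for all $u$. Hence $S$ generates $U\rtimes H$, and $uh$ is represented by the word
\[\sigma(uh)=\overline{f_1(u)}\cdots\overline{f_r(u)}\;\bar h\]
of length $O(\log(2+\|u\|)+|h|)$. Conversely, $\log(2+\|u\|)+|h|=O(1+|uh|)$.
\end{lem}

\begin{proof}
The maps $U\to U$ of polynomial growth form a nilpotent graded Lie $\Q$-algebra under pointwise operations. It is obtained from $\uu$ by extending scalars to a ring of functions, so it is generated by homogeneous elements of nonzero weight. By (N2) these generate it as a group. Apply this to the identity map.

Conversely, if $|uh|\le n$, then $|h|\le n$ and $u$ is a product of at most $n$ elements $gbg^{-1}$ with $b\in B$, $g\in T^n$. So $\|u\|\le e^{O(n)}$ by \eqref{e_growth} and (N5).
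\end{proof}

\subsection{The obstructions in terms of weights}

\begin{lem}\label{l_2tame}
Let $G$ be as in Theorem~\ref{main}. If $\uu$ is not 2-tame, then $G$ has the SOL obstruction. If $\uu_\na$ is not 2-tame, then $G$ has the non-Archimedean SOL obstruction.
\end{lem}

\begin{proof}
Let $\alpha_1$ and $\alpha_2=-\theta\alpha_1$ be principal weights, with $\theta>0$. Choose an irreducible quotient $H$-module $V_j$ of weight $\alpha_j$ of the abelianization of some factor; in the second case, take non-Archimedean factors. By Schur's lemma, or by triangulability, $V_j$ is a line over a local field $\LL_j$, on which $H$ acts by a character $\chi_j$ with $\log|\chi_j|=\alpha_j$.

The closure $\Theta$ of $(\chi_1,\chi_2)(H)$ lies in the group $\{|t_2|=|t_1|^{-\theta}\}$, on which $\log|t_1|$ is a proper homomorphism. So $(V_1\times V_2)\rtimes\Theta$ is of SOL type. The natural homomorphism from $U\rtimes H$ to this group has dense image. It factors through $G$ because $U\cap H\subset[U,U]$.
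\end{proof}

Let $\kk_i$ be the closure of $\Q$ in $\K_i$, which is $\R$ or some $\Q_p$.

\begin{lem}\label{l_scalars}
If $\uu$ is 2-tame and $H_2(\uu)_0=0$, then $H_2(\uu)_0$ still vanishes when each $\uu_{(i)}$ is viewed over $\kk_i$.
\end{lem}

\begin{proof}
Over an algebraic closure of $\kk_i$, the $\kk_i$-algebra $\uu_{(i)}$ becomes the product of the scalar extensions of the $\K_i$-algebra $\uu_{(i)}$ along the embeddings of $\K_i$. Apply the K\"unneth formula
\[H_2(\mk a\times\mk b)=H_2(\mk a)\oplus H_2(\mk b)\oplus\big(H_1(\mk a)\otimes H_1(\mk b)\big).\]
The mixed terms vanish in weight zero, since no two principal weights are opposite.
\end{proof}

\section{Abels' multiamalgam}\label{s_am}

In this section $\n$ is a 2-tame nilpotent Lie $\Q$-algebra, graded in $W$ with finitely many weights. Its dimension may be infinite.

\subsection{Lines of weights}\label{ss_lines}

\begin{lem}\label{l_line}
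Every line $L\subset W$ through $0$ contains an open half-line $\rho$ such that
\[\n_\beta=\sum_{\gamma\notin L}[\n_\gamma,\n_{\beta-\gamma}]\qquad\text{for all }\beta\in L\smallsetminus\rho .\]
\end{lem}

\begin{proof}
Let $\mk j$ be the sum of all $\n_\gamma$ and all $[\n_\gamma,\n_{\gamma'}]$ with $\gamma,\gamma'\notin L$. It contains $[\n_\gamma,\n]$ for $\gamma\notin L$. By the Jacobi identity it is normalized by $\n_\beta$ for $\beta\in L$. So it is a graded ideal. The principal weights of $\n/\mk j$ are principal weights of $\n$ lying in $L$. By 2-tameness they lie in a single open half-line $\rho$, and then so do all weights of $\n/\mk j$.
\end{proof}

Note that if $\gamma,\gamma'\notin L$ and $\gamma+\gamma'$ is a nonzero element of $L$, then $\gamma$ and $\gamma'$ are linearly independent. In that case $\n_\gamma$ and $\n_{\gamma'}$ lie in a common tame subalgebra.

\subsection{The multiamalgam of Lie algebras}\label{ss_lie}

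Let $\hat\n$ be the graded Lie $\Q$-algebra with one generator $\hat x$ for each homogeneous $x\in\n$ of nonzero weight, subject to two kinds of relations:
\begin{itemize}
\item $x\mapsto\hat x$ is linear on each $\n_\alpha$;
\item $[\hat x,\hat y]=\widehat{[x,y]}$ whenever the weights of $x$ and $y$ are not quasi-opposite.
\end{itemize}
By linearity $\hat x$ is defined for every tame $x$, and $x\mapsto\hat x$ is a homomorphism on each $\n^\xi$. Let $\pi:\hat\n\to\n$ be the surjection $\hat x\mapsto x$.

\begin{prop}\label{p_central}
The kernel of $\pi$ is central and has weight zero. In particular $\hat\n$ is nilpotent.
\end{prop}

\begin{proof}
Let $x\in\n_\alpha$ and $y\in\n_\beta$ have quasi-opposite weights, and apply Lemma~\ref{l_line} to $L=\R\alpha$. One of $\alpha,\beta$ is outside $\rho$, say $\beta$. So $y$ is a sum of brackets $[u,v]$ of homogeneous elements with weights outside $L$. For such a bracket, the defining relations and the Jacobi identity give
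\begin{equation}\label{e_jac}
[\hat x,\widehat{[u,v]}]=[\widehat{[x,u]},\hat v]+[\hat u,\widehat{[x,v]}].
\end{equation}
The four weights on the right are outside $L$. If $\alpha+\beta\ne0$, the defining relations apply again to the right-hand side. Therefore
\begin{equation}\label{e_nonzero}
[\hat x,\hat y]=\widehat{[x,y]}\qquad\text{whenever }\alpha,\ \beta,\ \alpha+\beta\ne0 .
\end{equation}

Now let $\beta=-\alpha$, and let $z\in\n_\gamma$ with $\gamma\ne0$. We claim that $[[\hat x,\hat y],\hat z]\in\widehat{\n_\gamma}$. If $\gamma\ne\pm\alpha$, this follows from the Jacobi identity and \eqref{e_nonzero}. If $\gamma=\pm\alpha$, then \eqref{e_jac} writes $[\hat x,\hat y]$ as a sum of brackets of the same kind with weights outside $L$, and the first case applies.

So the sum of all $\widehat{\n_\alpha}$ and all $[\widehat{\n_\alpha},\widehat{\n_{-\alpha}}]$, for $\alpha\ne0$, is stable under bracketing with the generators, and equals $\hat\n$. Hence $\pi$ is injective in every nonzero weight. Its kernel is then an ideal concentrated in weight zero, so it commutes with the generators.
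\end{proof}

Next let $\uu=\prod\uu_{(i)}$ be 2-tame, with $\uu_{(i)}$ a Lie algebra over a field $\kk_i$ of characteristic zero. Let $R_i$ be a commutative $\kk_i$-algebra, and put $R=\prod R_i$. Then $\n=\prod\n_{(i)}$, where $\n_{(i)}=\uu_{(i)}\otimes_{\kk_i}R_i$, is 2-tame. For $x,y\in\uu_{(i)}$ of opposite nonzero weights and $\lambda,\mu\in R_i$, define the {\bf welding element}
\[D_{x,y}(\lambda,\mu)=[\widehat{\lambda x},\widehat{\mu y}]-[\widehat{\lambda\mu x},\hat y]\in\Ker\pi .\]
Recall that $H_2=\Ker d_2/\im d_3$, where $d_2(x\wedge y)=[x,y]$ and $d_3(x\wedge y\wedge z)=x\wedge[y,z]+y\wedge[z,x]+z\wedge[x,y]$.

\begin{prop}\label{p_weld}
If $H_2(\uu)_0=0$, the homology being computed over the fields $\kk_i$, then the welding elements generate $\Ker\pi$ as a group.
\end{prop}

\begin{proof}
Let $\mk d$ be the group they generate. It is a $\Q$-subspace of the center, since $D_{x,y}$ is $\Q$-bilinear. For $x,y\in\n$, let $b(x,y)\in\hat\n/\mk d$ be the bracket of arbitrary lifts of $x$ and $y$. By Proposition~\ref{p_central} this is well defined. It is alternating and $\Q$-bilinear, and satisfies
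\begin{equation}\label{e_cocycle}
b(x,[u,v])=b([x,u],v)+b(u,[x,v]).
\end{equation}
We claim that $b(\lambda x,y)=b(x,\lambda y)$ for all $\lambda\in R$, $x\in\n_\alpha$ and $y\in\n_{-\alpha}$.

Suppose first that $\alpha\ne0$. If $x$ and $y$ lie in the same factor $\n_{(i)}$, the claim follows from the definition of $\mk d$. If they lie in different factors, both sides vanish. Indeed, one of $\pm\alpha$ is not principal, say $-\alpha$; then $y$ and $\lambda y$ are sums of brackets taken in their own factor, and \eqref{e_cocycle} applies.

If $\alpha=0$, Lemma~\ref{l_line} reduces us to $y=[u,v]$ with $u,v$ of opposite nonzero weights. By \eqref{e_cocycle} and the previous case,
\[b(\lambda x,[u,v])=b(\lambda[x,u],v)+b(u,\lambda[x,v])=b([x,\lambda u],v)+b(\lambda u,[x,v])=b(x,[\lambda u,v]).\]
This proves the claim.

By the claim and \eqref{e_cocycle}, $b$ induces an additive map $(\Lambda^2_R\n/\im d_3)_0\to\hat\n_0/\mk d$. It is onto, since $\hat\n_0$ is spanned by brackets. Its composite with $\pi$ is the map induced by $d_2$, whose kernel is $\bigoplus_iH_2(\uu_{(i)})_0\otimes_{\kk_i}R_i=0$. So $\pi$ is injective on $\hat\n_0/\mk d$.
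\end{proof}

\subsection{The multiamalgam of groups}

A {\bf partial homomorphism} from $\n$ to a group $E$ is a map $\phi$, defined on the tame elements, whose restriction to each $\n^\xi$ is a group homomorphism.

\begin{thm}\label{t_nilp}
The image of a partial homomorphism generates a nilpotent group.
\end{thm}

\begin{proof}
We may assume that the image of $\phi$ generates $E$. Let $(C^j\n)$ be the lower central series. We use induction on the number of pairs $(j,\alpha)$ with $(C^j\n/C^{j+1}\n)_\alpha\ne0$, the case $\n=0$ being trivial. Let $\mk z\neq0$ be a weight space of the last nonzero term $C^j\n$, and let $\alpha$ be its weight. Let $M$ be the normal closure of $\phi(\mk z)$ if $\alpha\ne0$, and put $M=1$ if $\alpha=0$.

A tame element of $\n/\mk z$ has a lift $x$ with the same support. If $x'\in\n^\xi$ is another tame lift, then $x\in\n^\xi$ and $x^{-1}x'\in\mk z\cap\n^\xi$, so $\phi(x)M=\phi(x')M$. Thus $\phi$ induces a partial homomorphism from $\n/\mk z$ to $E/M$. By induction $E/M$ is nilpotent, which settles the case $\alpha=0$.

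Assume $\alpha\ne0$. Put $L=\R\alpha$ and take $\rho$ as in Lemma~\ref{l_line}. Let $\n_\pm$ be the sum of the $\n_\beta$ with $\beta\in\pm\rho$, and put $Q_\pm=\phi(\n_\pm)$. Let $N$ be the subgroup generated by the $P_\xi=\phi(\n^\xi)$, where $\xi$ ranges over the linear forms vanishing on $L$. By (N2), each tame subalgebra is generated as a group by its homogeneous elements. So $N$, $Q_+$ and $Q_-$ generate $E$.

{\em $N$ is normal and nilpotent.} Let $\xi$ vanish on $L$. Perturbing $\xi$ shows that $\n^\xi\oplus\n_+$ is contained in a tame subalgebra, and $\n^\xi$ is an ideal of $\n^\xi\oplus\n_+$. The same holds for $\n_-$. Hence $Q_\pm$ normalizes $P_\xi$, the group $P_\xi Q_\pm$ is nilpotent of class at most that of $\n$, and $\phi(\mk z)$ centralizes $P_\xi$. So $N$ is normal. Its centralizer is then normal and contains $\phi(\mk z)$, hence contains $M$. Thus $N\cap M$ is central in $N$. Since $N/(N\cap M)$ embeds in $E/M$, the group $N$ is nilpotent.

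{\em $E=NQ_+$.} By Lemma~\ref{l_line} and (N2), the group $\n_-$ is generated by brackets $[u,v]\in\n_-$ of homogeneous elements with weights outside $L$. Such $u$ and $v$ lie in a common tame subalgebra, and by (N2) the bracket $[u,v]$ is a product of rational multiples of $u$ and $v$. So $\phi([u,v])\in N$, and $Q_-\subset N$.

Finally, $N/[N,N]$ is the sum of the images of the $P_\xi$. On each of them $Q_+$ acts nilpotently, in a bounded number of steps. So $E$ acts nilpotently on $N/[N,N]$. As $E/N$ is a quotient of the nilpotent group $Q_+$, the group $E/[N,N]$ is nilpotent. Hall's criterion (N4) shows that $E$ is nilpotent.
\end{proof}

\begin{thm}\label{t_ext}
For every partial homomorphism $\phi$ from $\n$ to $E$, there is a group homomorphism $\hat\phi:\hat\n\to E$ such that $\hat\phi(\hat x)=\phi(x)$ for all tame $x$.
\end{thm}

\begin{proof}
By Theorem~\ref{t_nilp} we may assume that $\n$ and $E$ are both $c$-nilpotent. Let $\mk f$ be the free $c$-nilpotent Lie $\Q$-algebra with one generator $x^*$ for each tame $x$. By (N3), the subgroup $F_j$ generated by the $x^*/j!$ is free $c$-nilpotent on these elements. So $x^*/j!\mapsto\phi(x/j!)$ defines a homomorphism $F_j\to E$. These homomorphisms are compatible, and $\bigcup_jF_j=\mk f$ by (N2). We get a group homomorphism $p:\mk f\to E$ with $p(qx^*)=\phi(qx)$ for all $q\in\Q$.

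Let $\mk f^\xi$ be the subalgebra generated by the $x^*$ with $x\in\n^\xi$. Let $\mk r^\xi$ be the kernel of the Lie algebra homomorphism $\mk f^\xi\to\n^\xi$, $x^*\mapsto x$. The composite of this homomorphism with $\phi$ agrees with $p$ on the lines $\Q x^*$, hence on all of $\mk f^\xi$ by (N2). So $p$ kills the normal subgroup $\mk r$ generated by all the $\mk r^\xi$. This subgroup is generated by $\Q$-lines, so it is an ideal by (N2) and (N1).

The map $x\mapsto x^*+\mk r$ is a Lie algebra homomorphism on each $\n^\xi$. It therefore induces a homomorphism $\hat\n\to\mk f/\mk r$, which we compose with $p$.
\end{proof}

\section{Upper bounds on the Dehn function}\label{s_up}

The first four subsections prove the following theorem. With $d_0$ as in Lemma~\ref{l_H}, fix an integer $d\ge\max(2,d_0)$ such that $\delta_H(n^{d_0})\preccurlyeq n^d$. When $H$ is abelian, we take $d=2$.

\begin{thm}\label{t_split}
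Let $U\rtimes H$ be a split group such that $\uu$ is 2-tame and $H_2(\uu)_0=0$. Then its Dehn function is $\preccurlyeq n^{d+1}$.
\end{thm}

\subsection{Sequences of words}\label{ss_seq}

We keep the notation of \S\ref{ss_length} and argue by contradiction. By Lemmas~\ref{l_trick} and~\ref{l_comb}, for every $m\geq1$ there are $g_m,g'_m\in U\rtimes H$ such that, with $n_m=1+|g_m|+|g'_m|$,
\begin{equation}\label{e_bad}
\are_m\big(\sigma(g_m)\sigma(g'_m)\sigma(g_mg'_m)^{-1}\big)>m\,n_m^{d+1}.
\end{equation}
This relation has length $O(n_m)$. Its length also exceeds $m$, since its area exceeds $1$. So $n_m\to\infty$.

Fix a nonprincipal ultrafilter on the set of indices $m$. Statements about sequences are meant for almost all $m$, and sequences that agree almost everywhere are identified. In particular a sequence with finitely many values is constant. Implied constants may depend on the sequences involved, but not on $m$. We often omit the index $m$.

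For $\ell\ge1$, define the group
\[\Gamma_\ell=\Big(\prod_mF_S\Big)\Big/\big\{(w_m):\ \are_m(w_m)=O(n_m^\ell)\big\}.\]
Any sequence of relations of bounded length is trivial in $\Gamma_\ell$.

Let $\mathcal H$ be the group of sequences in $H$ of length $O(n)$. Let $R_i$ be the ring of sequences in $\kk_i$ of modulus $\le e^{O(n)}$. The sequences in $U$ of norm $\le e^{O(n)}$ form the 2-tame algebra $\n=\prod\uu_{(i)}\otimes_{\kk_i}R_i$, on which $\mathcal H$ acts by conjugation. Applied termwise, the maps $h\mapsto\bar h$ and $u\mapsto\bar u$ send $\mathcal H$ and the tame elements of $\n$ into $\Gamma_\ell$.

\subsection{Tame relations}

\begin{lem}\label{l_tame}
With values in $\Gamma_d$, the map $h\mapsto\bar h$ is a homomorphism on $\mathcal H$, and $u\mapsto\bar u$ is a partial homomorphism on $\n$. Moreover $\bar g\,\bar u\,\bar g^{-1}=\overline{gug^{-1}}$ for all $g\in\mathcal H$ and all tame $u$.
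\end{lem}

\begin{proof}
The first assertion holds because $\delta_H\preccurlyeq n^d$. For $u\in\n$ and $h\in\mathcal H$ with $h^{-1}uh\in B$, put
\[\langle u,h\rangle=\bar h\;\underline{h^{-1}uh}\;\bar h^{-1}\in\Gamma_d .\]
Suppose that $h,h'\in\mathcal H$ are joined by an edge path of length $O(n^{d_0})$, all of whose vertices $g$ satisfy $g^{-1}ug\in B$. Let $v$ be the word read along this path. Then $\underline{h^{-1}uh}=v\,\underline{h'^{-1}uh'}\,v^{-1}$, at the cost of one relation of length $4$ per letter of $v$. Also $\bar hv=\overline{h'}$ at cost $O(n^d)$. Hence $\langle u,h\rangle=\langle u,h'\rangle$.

Say that $h\in\mathcal H$ is {\em deep for} $u$ if, for some constant $\eps>0$, the homogeneous components of $u$ satisfy $\|u_\alpha\|\le e^{\alpha(h)-\eps n}$ for all $\alpha$. Join two deep elements by a path as in Lemma~\ref{l_H}(c). By \eqref{e_growth}, its vertices $g$ satisfy $\|g^{-1}ug\|\le n^{O(1)}e^{-\eps n}\le1$. So $\langle u,h\rangle$ is defined and has the same value for all deep $h$.

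Let $u$ be tame, with $t$ and $j$ as in \eqref{e_bar}, so that $\bar u=\langle u,t^j\rangle$. For a large integer constant $C$, the element $t^{Cn}$ is deep for $u$ and $Cn\ge j$. The path from $t^j$ to $t^{Cn}$ along powers of $t$ gives $\bar u=\langle u,t^{Cn}\rangle$. Therefore
\[\bar u=\langle u,h\rangle\qquad\text{for every $h$ that is deep for $u$.}\]

If $u,u'\in\n^\xi$, then by Lemma~\ref{l_H}(b) some $h$ is deep for $u$, $u'$ and $uu'$ at once. One relation of length $3$ gives $\langle u,h\rangle\langle u',h\rangle=\langle uu',h\rangle$. Finally, if $h$ is deep for $u$, then $gh$ is deep for $gug^{-1}$ by \eqref{e_growth}, and $\langle gug^{-1},gh\rangle=\bar g\langle u,h\rangle\bar g^{-1}$.
\end{proof}

By Theorem~\ref{t_ext}, there is a homomorphism $\hat\phi:\hat\n\to\Gamma_d$ with $\hat\phi(\hat u)=\bar u$ for all tame $u$.

\subsection{Welding relations}

\begin{lem}\label{l_weld}
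The composite $\hat\n\to\Gamma_d\to\Gamma_{d+1}$ kills every welding element.
\end{lem}

\begin{proof}
Fix $x,y\in\uu_{(i)}$ of opposite nonzero weights, and write $D=D_{x,y}$. Consider the free nilpotent Lie $\Q$-algebra on $X_1,\dots,X_4$, of class at least that of $\hat\n$. By (N2), we can fix an expression of $[X_1,X_2]-[X_3,X_4]$ as a group product of elements $qX_j$ with $q\in\Q$. For $\lambda,\mu\in\kk_i$, replace $qX_1$, $qX_2$, $qX_3$, $qX_4$ in this product by the words
\[\overline{q\lambda x},\qquad\overline{q\mu y},\qquad\overline{q\lambda\mu x},\qquad\overline{qy}.\]
The result is a relation $w(\lambda,\mu)\in F_S$, whose length is bounded for $|\lambda|,|\mu|\le1$. For $\lambda,\mu\in R_i$, the element $\hat\phi(D(\lambda,\mu))$ is the class of the sequence $w(\lambda_m,\mu_m)$.

The map $D$ is $\Q$-bilinear, and $D(\lambda,a)=0$ for $a\in\Q$. Hence
\begin{equation}\label{e_move}
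D(\lambda,\mu)=D\big(q\lambda,\ q^{-1}(\mu-a)\big)\qquad\text{for all }q\in\Q^*,\ a\in\Q .
\end{equation}
If $\kk_i=\R$, put $\varpi=\frac12$ and call $\pm\frac12$ the digits. If $\kk_i=\Q_p$, put $\varpi=p$ and call $0,\dots,p-1$ the digits. We use the finitely many moves
\[(\lambda,\mu)\mapsto(\varpi^{-1}\lambda,\ \varpi\mu)\qquad\text{and}\qquad(\lambda,\mu)\mapsto(\varpi\lambda,\ \varpi^{-1}(\mu-a)),\quad a\text{ a digit}.\]
If $|\mu|\le1$, some move of the second kind preserves this inequality.

Fix $\lambda,\mu\in R_i$. Starting from $(\lambda_m,\mu_m)$, apply moves of the first kind until the second coordinate has modulus $\le1$. Then apply moves of the second kind until both coordinates do. We obtain a chain of pairs $P_{m,0},\dots,P_{m,J_m}$ with $J_m=O(n_m)$, and we can arrange $J_m\ge1$. All these pairs have norm $\le e^{O(n_m)}$, and the words $w(P_{m,J_m})$ have bounded length.

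For each $m$, choose the step $j=j_m$ at which
\[\are_m\big(w(P_{m,j})^{-1}w(P_{m,j+1})\big)\]
is largest, possibly infinite. The sequences $(P_{m,j_m})$ and $(P_{m,j_m+1})$ are elements of $R_i^2$. They differ by a single move, because there are only finitely many moves. By \eqref{e_move} they have the same image under $D$, so this largest area is $O(n_m^d)$. Summing over the chain gives $\are_m(w(\lambda_m,\mu_m))=O(n_m^{d+1})$.
\end{proof}

\subsection{Concluding step for split groups}

\begin{proof}[Proof of Theorem~\ref{t_split}]
By Lemma~\ref{l_scalars}, Proposition~\ref{p_weld} and Lemma~\ref{l_weld}, $\hat\phi$ induces a homomorphism $\psi:\n\to\Gamma_{d+1}$ with $\psi(u)=\bar u$ for tame $u$. The identity $\psi(huh^{-1})=\bar h\psi(u)\bar h^{-1}$ holds for tame $u$ by Lemma~\ref{l_tame}. It holds for all $u$, since tame elements generate $\n$. So $uh\mapsto\psi(u)\bar h$ is a homomorphism $\n\rtimes\mathcal H\to\Gamma_{d+1}$.

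By Lemma~\ref{l_comb}, this homomorphism is the map induced by $\sigma$, and the sequences $g=(g_m)$ and $g'=(g'_m)$ belong to $\n\rtimes\mathcal H$. Hence $\sigma(g)\sigma(g')\sigma(gg')^{-1}$ is trivial in $\Gamma_{d+1}$. This contradicts \eqref{e_bad}.
\end{proof}

\subsection{Polynomial and exponential upper bounds}

Suppose that $G=UH$ is triangulable. By (N5), and because $U\cap H=\exp\uu_0$ contains the roots of its elements,
\begin{equation}\label{e_root}
v\in U\cap H,\quad|v|_T\le n\quad\Longrightarrow\quad v=v_0^{\,j}\quad\text{with }v_0\in B\cap T\text{ and }0\le j\le n^{O(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t_pol}]
By Lemma~\ref{l_2tame}, Theorem~\ref{t_split} applies to $U\rtimes H$. If $G$ is standard solvable, then $G=U\rtimes H$ and $d+1=3$, so we are done.

Let $G$ be triangulable, and use the letters $S=B\sqcup T$ for both $U\rtimes H$ and $G$. A relation $w$ of $G$ of length $n$ represents an element $(v^{-1},v)$ of $U\rtimes H$, with $v\in U\cap H$ and $|v|_T\le n$. Write $v=v_0^{\,j}$ as in \eqref{e_root}. The element $(v_0^{-1},v_0)$ is represented by a word $r$ of length $2$, which is a relation of $G$. Then $wr^{-j}$ is a relation of $U\rtimes H$ of polynomial length, so it has polynomial area. Hence so does $w$, as a relation of $G$.
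\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_exp}]
Write $G=NQ$ as follows. If $G$ is triangulable, $N=U$ and $Q=H$. If $G$ is standard solvable, $N$ is the product of the Archimedean factors of $U$, and $Q=U_\na\rtimes A$. The group $N$ is normal, and $\delta_N$ is polynomially bounded by (N6). So is $\delta_Q$: by (N6) in the first case, and by Lemma~\ref{l_2tame} and Theorem~\ref{t_split} in the second.

Let $B$ and $T$ be compact symmetric neighbourhoods of $1$ generating $N$ and $Q$. There is $C\geq2$ such that $tBt^{-1}\subset B^C$ for all $t\in T$. Given a relation $w$ of length $n$ in the letters $B\sqcup T$, push the letters of $T$ to the right. At cost at most $n^2C^n$ we get $w=w_Nw_Q$, where $w_N$ is a word in $B$ of length $\le nC^n$ and $w_Q$ is a word in $T$ of length $\le n$.

In the standard solvable case, $w_N$ and $w_Q$ are relations of $N$ and $Q$. In the triangulable case, $w_Q$ represents some $v_0^{\,j}$ as in \eqref{e_root}, and $w_Nv_0^{\,j}$ and $v_0^{-j}w_Q$ are relations of $N$ and $Q$. Either way, $w$ has area $e^{O(n)}$.
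\end{proof}

\section{Hypercentral extensions and the 2-homological obstruction}\label{s_hom}

\subsection{The blow-up}

Let $\mk v=\uu_{(i)}$ be a factor with $Z=H_2(\mk v)_0\ne0$, chosen non-Archimedean if possible. Put
\[\tilde{\mk v}_\alpha=\mk v_\alpha\quad(\alpha\ne0),\qquad\tilde{\mk v}_0=(\Lambda^2\mk v/\im d_3)_0 .\]
Let $\tau:\tilde{\mk v}\to\mk v$ be the identity in nonzero weights and $d_2$ in weight zero. It is onto, because $\mk v_0\subset[\mk v,\mk v]$, and its kernel is $Z$. For homogeneous $x,y\in\tilde{\mk v}$, define $[x,y]$ to be $\tau x\wedge\tau y$ if their weights add up to zero, and $[\tau x,\tau y]$ otherwise. Then $\tau$ preserves brackets. The Jacobi identity holds in nonzero weights because it holds in $\mk v$, and in weight zero because we divided by $\im d_3$.

Thus $\tilde{\mk v}$ is a central extension of $\mk v$ by $Z$. The group $H$ acts on it, and $\tilde{\mk v}_0\subset[\tilde{\mk v},\tilde{\mk v}]$. Replacing the factor $\mk v$ by $\tilde{\mk v}$, we obtain a split group $\tilde G=\tilde U\rtimes H$ and a surjection $\tilde G\to U\rtimes H\to G$. Let $K$ be the kernel of $\tilde G\to G$. It contains $Z$.

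\begin{lem}\label{l_kernel}
The group $K$ is the group of a nilpotent Lie algebra $\mk k$ over $\K_i$. There are constants $C,\kappa$ such that $\|gzg^{-1}\|\le C(1+|g|)^\kappa\|z\|$ for all $g\in\tilde G$ and $z\in K$. If $\K_i$ is non-Archimedean, then $K=Z$ and one can take $\kappa=0$.
\end{lem}

\begin{proof}
If $G$ is standard solvable, then $K=Z$ is central in $\tilde U$, and \eqref{e_growth} applies with $\alpha=0$.

Let $G$ be triangulable. Then $K$ is connected, because $G$ is simply connected. The graded map $\tilde\uu\rtimes\h\to\g$ is bijective in nonzero weights, so its kernel $\mk k$ lies in the nilpotent algebra $\tilde\uu_0\rtimes\h$. Being an ideal of weight zero, $\mk k$ commutes with every $\tilde\uu_\alpha$, $\alpha\ne0$, and these generate $\tilde\uu$. So $\tilde U$ centralizes $K$. The group $H$ acts unipotently on $\mk k$, and the estimate follows as in Lemma~\ref{l_H}(a).
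\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{t_hom}]
Use a compact generating set of $\tilde G$ as the set of letters for $G$, and fix $m$. Choose $z_n\in Z$ with $e^n\le\|z_n\|=O(e^n)$. By Lemma~\ref{l_comb} applied to $\tilde G$, the element $z_n$ is represented by a word $w_n$ of length $O(n)$. This word is a relation of $G$.

Suppose that $\are_m(w_n)=a<\infty$ in $G$. Write $w_n$ as in \eqref{e_vk} and evaluate in $\tilde G$. The $r_j$ take values in a compact subset of $K$ that depends only on $m$. By Lemma~\ref{l_kernel} and (N5), we get $e^n\le\|z_n\|\le(n+a)^{O(1)}$. So $a$ grows at least exponentially with $n$.

If $\K_i$ is non-Archimedean, Lemma~\ref{l_kernel} and the ultrametric inequality bound $\|z_n\|$ in terms of $m$ alone. So $\are_m(w_n)=\infty$ for large $n$. Since $m$ is arbitrary, $G$ is not compactly presented.
\end{proof}

\section{The SOL obstruction}\label{s_sol}

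\subsection{Coordinates}

Let $f:G\to V\rtimes\Theta$ be a continuous homomorphism with dense image to a group of SOL type, where $V=\LL_1\times\LL_2$.

\begin{lem}\label{l_onto}
We have $f(U)=V$.
\end{lem}

\begin{proof}
The group $U$ is generated by tame elements, and each of these has conjugates tending to $1$. So $U$ has trivial image in the abelian group $\Theta$, that is, $f(U)\subset V$. Both $U/[U,U]$ and $V$ are finite products of copies of $\R$ and of fields $\Q_p$. A continuous homomorphism between two such fields is zero if they are distinct and linear otherwise, so $f(U)$ is closed. By density, $f(U)$ is normal in $V\rtimes\Theta$, and the quotient is nilpotent because $G/U$ is. Since $[\Theta,V]=V$, it follows that $f(U)=V$.
\end{proof}

Write $f(g)=(x(g),y(g),\chi_1(g),\chi_2(g))$, so that $x(gg')=x(g)+\chi_1(g)x(g')$, and similarly for $y$. Since $\Theta$ has a cocompact cyclic subgroup as in Definition~\ref{d_obs}, we have $|\chi_2|=|\chi_1|^{-\theta}$ for some $\theta>0$.

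By Lemma~\ref{l_onto}, there are $a,b\in U$ with $(x,y)$-coordinates $(1,0)$ and $(0,1)$. By density and the same lemma, there is $t\in G$ with $x(t)=y(t)=0$ such that $\lambda=\chi_1(t)$ has modulus $>1$. Include $a,b,t$ in $S$. Let $c$ be the nilpotency class of $U$. For $n\ge1$ define words
\[v_0=t^nat^{-n},\qquad v_{j+1}=bv_jb^{-1}v_j^{-1},\qquad w_n=v_c .\]
Then $w_n$ is a relation of length $O(n)$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{t_sol}]
For $i=1,2$, choose a Lipschitz function $\varphi_i:\LL_i\to[0,1]$ equal to $1$ at $0$ and to $0$ at $1,\dots,c$. If $\LL_i$ is non-Archimedean, take the indicator function of a small ball. Given $n$, put $P(g)=\varphi_1(\lambda^{-n}x(g))$ and $Q(g)=\varphi_2(y(g))$. For an edge path $\gamma=(g_0,\dots,g_\ell)$, define
\[I(\gamma)=\sum_{j=0}^{\ell-1}\frac{Q(g_j)+Q(g_{j+1})}2\,\big(P(g_{j+1})-P(g_j)\big).\]
This is additive under concatenation and changes sign under reversal. So if $w=\prod g_jr_jg_j^{-1}$ in $F_S$, with each $r_j$ a relation, then $I(w)$ is the sum of the values of $I$ on the loops $r_j$ based at $g_j$.

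{\em The loops $w_n$.} Let $I_j(s)$ be the value of $I$ on the path $v_j$ starting at a point of $U$ with coordinates $(0,s)$. Along $v_0$, the coordinate $y$ is constant and $x$ goes from $0$ to $\lambda^n$. Hence $I_0(s)=-\varphi_2(s)$. Along $b^{\pm1}$, the coordinate $x$ is constant, so $I_{j+1}(s)=I_j(s+1)-I_j(s)$. By the choice of $\varphi_2$,
\[|I(w_n)|=|I_c(0)|=1 .\]

{\em Short loops.} Let $\gamma$ be a loop of length $\le m$ based at $g$. Adding a constant to $Q$ does not change $I(\gamma)$, so
\[|I(\gamma)|\le m\cdot\osc_\gamma(P)\cdot\osc_\gamma(Q),\]
where $\osc_\gamma$ denotes the oscillation along $\gamma$. With constants depending only on $m$, the function $x$ varies along $\gamma$ by $O(|\chi_1(g)|)$, and $y$ varies by $O(|\chi_1(g)|^{-\theta})$. If $|\chi_1(g)|\le|\lambda|^{n/2}$, then $\lambda^{-n}x$ varies by $O(|\lambda|^{-n/2})$. Otherwise $y$ varies by $O(|\lambda|^{-\theta n/2})$. In both cases $|I(\gamma)|=O(e^{-\eps n})$ for a fixed $\eps>0$. Comparing with $|I(w_n)|=1$ shows that $\are_m(w_n)$ grows at least exponentially.

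If both fields are non-Archimedean, each $\varphi_i$ is constant on sets of small diameter. So for large $n$, one of $P$ and $Q$ is constant along each such $\gamma$, and $I(\gamma)=0$. Then $\are_m(w_n)=\infty$. Since $m$ is arbitrary, $G$ is not compactly presented.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
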